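\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}

\title{Bounding the VC Dimension of Fr\'echet Balls by Elementary Methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the range space whose elements are the polygonal curves of $m$ vertices in $\real^d$ and whose ranges are the Fr\'echet balls centered at curves of $k$ vertices. Cheng and Huang, and independently Br\"uning and Driemel, proved that its VC dimension is $O(dk\log(km))$, and that the same holds for the weak Fr\'echet distance. We give a short proof of this theorem, with the explicit bound $8(dk+1)\log_2(12km)$ for both distances. The earlier proofs reduce the distance test to geometric predicates, encode the predicates by signs of polynomials, and invoke a counting theorem from real algebraic geometry. Ours needs neither the predicates nor that theorem. It uses only calculus and linear algebra.
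\end{abstract}

\section{Introduction.}

The Fr\'echet distance compares two curves while respecting the order of their points. The VC dimension of its metric balls governs the size of the random samples needed for range counting and classification on curves~\cite{DNPP}.

Write $\X_\ell^d=(\real^d)^\ell$ for the set of polygonal curves with $\ell$ vertices in $\real^d$. Vertices may coincide. Fix $d\ge 1$ and $k,m\ge 2$. We view $\sigma=(w_1,\ldots,w_k)\in\X_k^d$ as the map $[1,k]\to\real^d$ that sends $j$ to $w_j$ and is affine between consecutive integers, and we do likewise for $\tau=(v_1,\ldots,v_m)\in\X_m^d$. A \emph{matching} is a continuous path from $(1,1)$ to $(k,m)$ in the rectangle $[1,k]\times[1,m]$. Its \emph{cost} is the maximum along the path of
\[
\phi(s,t)=\norm{\sigma(s)-\tau(t)}.
\]
The \emph{weak Fr\'echet distance} $\hat d_F(\sigma,\tau)$ is the infimum of the costs of all matchings. The \emph{Fr\'echet distance} $d_F(\sigma,\tau)$ is the infimum over the \emph{monotone} matchings, those along which neither coordinate decreases.

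Throughout, $\delta$ stands for either distance. Moving every vertex of $\sigma$ by at most $\eta$ changes $\phi$ by at most $\eta$, so $\delta(\sigma,\tau)$ is continuous in $\sigma$.

Let $\mathcal R_{k,m}^d$ consist of the balls $\{\tau\in\X_m^d:\delta(\sigma,\tau)\le r\}$ with $\sigma\in\X_k^d$ and $r\ge0$. A finite set $T\subset\X_m^d$ is \emph{shattered} if each of its subsets is the intersection of $T$ with a ball. The \emph{VC dimension} of $(\X_m^d,\mathcal R_{k,m}^d)$ is the supremum of the sizes of shattered sets.

\subsection{Previous work.}

\noindent{\bf VC dimension.}
Driemel, Nusser, Phillips, and Psarros~\cite{DNPP} gave upper bounds of $O(d^2k^2\log(dkm))$ for $d_F$ and $O(d^2k\log(dkm))$ for $\hat d_F$. For $d\ge4$ they gave a lower bound of $\Omega(\max\{dk\log k,\log(dm)\})$. Cheng and Huang~\cite{CH} and, independently, Br\"uning and Driemel~\cite{BD} lowered both upper bounds to $O(dk\log(km))$. See also their joint paper~\cite{BCDH}.

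These proofs have three steps. First, a lemma from~\cite{AD,DNPP} shows that whether $\delta(\sigma,\tau)\le r$ is determined by six types of geometric predicates. Second, each predicate is expressed through signs of polynomials. In~\cite{CH} this takes 21 types of polynomials and a case analysis that removes square roots. Third, the sign patterns are counted by a theorem of real algebraic geometry, in the manner of Goldberg and Jerrum~\cite{GJ}.

\medskip
\noindent{\bf Critical values.}
Alt and Godau~\cite{AG} introduced the grid on $[1,k]\times[1,m]$ that we use, and they exploited convexity within its squares. They observed that $d_F$ is a distance from a vertex to another vertex, to an edge, or to a point where an edge meets the bisector of two vertices. Lemma~\ref{lem:critical} is a form of their observation. We prove it in full, for both distances and without assuming general position.

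\medskip
\noindent{\bf Counting cells.}
For $s\ge\omega$ polynomials of constant degree in $\omega$ variables, Warren~\cite{W} and Pollack and Roy~\cite{PR} bound the number of cells by $(O(s/\omega))^\omega$. The division by $\omega$ matters here: the weaker form $(O(s))^\omega$, which is the one quoted in~\cite{CH}, gives only $O(dk\log(dkm))$. Warren's bound also limits the strict sign patterns of continuous functions whose zeros lie on algebraic hypersurfaces. Alon, Defant, Kravitz, and Zhu~\cite{ADKZ} use it in this way for sums of radicals, and Section~\ref{sec:vc} uses the same continuity argument.

\subsection{Our results.}

We prove the VC dimension theorem of~\cite{BD,CH} for both distances and for all $d$, $k$, and $m$ (Theorem~\ref{thm:main}). The proof does not rely on any of the results cited above. Two changes make it short.

\medskip
\emph{One equation in place of the predicates.}
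We never decide whether $\delta(\sigma,\tau)\le r$. By continuity, the answer can change only where $\delta(\sigma,\tau)=r$, so it is enough to find a nonzero polynomial in $(\sigma,r)$ that vanishes there. Its sign is irrelevant and its other zeros are harmless. We obtain it as a product of factors of a single form, each made by substituting the root of a linear equation into a squared distance.

\medskip
\emph{Grouping in place of the cell bound.}
A ball has $\omega=dk+1$ parameters. We split the curves into $\omega$ equal groups and multiply the polynomials within each group. The degrees are then proportional to $|T|/\omega$, which supplies the division by $\omega$. After this, a crude count of components is enough, and that count has a two-paragraph proof.

\section{A background result on polynomials.}

The next lemma is weaker than Warren's bound, and its ingredients are classical. Perturbed sums of squares go back to Milnor~\cite{M}. Reciprocal variables are Rabinowitsch's trick, used for counting components by Ben-Or~\cite{B}. Perturbing by high powers to obtain a monomial basis comes from the critical point method~\cite[Chapter~12]{BPR}.

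\begin{lemma}\label{lem:count}
Let $Q_1,\ldots,Q_\omega$ be real polynomials of degree at most $N$ in $\omega$ variables. The open set $U=\{x\in\real^\omega:Q_1(x)\cdots Q_\omega(x)\ne0\}$ has at most $(2N+3)^{2\omega}$ connected components.
\end{lemma}

\begin{proof}
Take any $L$ distinct components of $U$. For $z=(x,y)\in\real^\omega\times\real^\omega$, define
\[
G(z)=\sum_{j=1}^{\omega}\bigl(1-y_jQ_j(x)\bigr)^2+\eps\sum_{i=1}^{2\omega}z_i^{2N+4}.
\]
The first sum vanishes when $x\in U$ and $y_j=1/Q_j(x)$ for all $j$. So we can fix $\eps>0$ such that, for each of the $L$ components $C$, we have $G<1$ somewhere in $C\times\real^\omega$. On $\partial C\times\real^\omega$ we have $G\ge1$, because some $Q_j$ vanishes at each point of $\partial C$. Since $G(z)\to\infty$ as $\norm z\to\infty$, the function $G$ attains a minimum on $\overline C\times\real^\omega$, and it does so in the open set $C\times\real^\omega$. This gives a set $Z$ of $L$ distinct points at which $\nabla G=0$.

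The equation $\partial G/\partial z_i=0$ says that $z_i^{2N+3}$ agrees on $Z$ with a polynomial of degree at most $2N+1$. Hence any monomial with an exponent of at least $2N+3$ agrees on $Z$ with a polynomial of smaller total degree. By induction on the degree, every polynomial agrees on $Z$ with a linear combination of the $(2N+3)^{2\omega}$ monomials whose exponents are all below $2N+3$. By interpolation, every function on the finite set $Z$ is the restriction of a polynomial. So these monomials span the $L$-dimensional space $\real^Z$, and $L\le(2N+3)^{2\omega}$.
\end{proof}

\section{A polynomial equation for the Fr\'echet distance.}

The integer grid cuts $[1,k]\times[1,m]$ into closed unit \emph{squares}. A \emph{chain} is a sequence of $km$ points, with repetitions allowed, that starts at $(1,1)$ and ends at $(k,m)$, such that every entry has an integer coordinate and any two consecutive entries lie in a common square. If $\delta=d_F$, we also require the sequence to be monotone. The \emph{cost} of a chain is the maximum of $\phi$ over its entries.

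\begin{lemma}\label{lem:chain}
The distance $\delta(\sigma,\tau)$ is the minimum cost of a chain.
\end{lemma}

\begin{proof}
On each square, $\phi$ is the norm of an affine map and hence convex. So joining the entries of a chain by segments gives a matching of the same cost.

Conversely, follow a matching from its start. Until its end is reached, pick a square that contains the current point and is visited at a later time, and jump to the last visit to that square. Every jump lands on the boundary of a square, and no square is picked twice. The starting point and the landing points, padded with copies of $(k,m)$, form a chain that costs no more than the matching.

Both constructions preserve monotonicity. The minimum is attained because the chains form a compact set.
\end{proof}

Let $ab$ be an edge of one of the two curves. For a vertex $u$ of the other curve, put
\[
g_u(\lambda)=\norm{a+\lambda(b-a)-u}^2 .
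\]
We associate with the pair $(ab,u)$ the equations
\begin{equation}\label{eq:linear}
\lambda=0,\qquad \lambda=1,\qquad g_u'(\lambda)=0,\qquad g_u(\lambda)-g_{\tilde u}(\lambda)=0,
\end{equation}
where $\tilde u$ ranges over the other vertices of the curve of $u$. The quadratics $g_u$ and $g_{\tilde u}$ have the same coefficient $\norm{b-a}^2$ of $\lambda^2$. So each equation is linear, of the form $B\lambda=A$, where $A$ and $B$ are polynomials of degree at most 2 in the coordinates of the vertices.

\begin{lemma}\label{lem:critical}
For all $\sigma$ and $\tau$, there are a pair $(ab,u)$ and an equation in~\eqref{eq:linear} such that $B\ne0$ and $\delta(\sigma,\tau)^2=g_u(A/B)$.
\end{lemma}

\begin{proof}
Let $r=\delta(\sigma,\tau)$. Call an entry of a chain \emph{tight} if $\phi$ equals $r$ there. By Lemma~\ref{lem:chain}, chains of cost $r$ exist and no chain is cheaper. Take one with the fewest tight entries, and pick a tight entry.

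If $r$ is the distance between a vertex of $\sigma$ and a vertex of $\tau$, then one of the first two equations works. Otherwise, up to exchanging the roles of the curves, the entry is $(j,i+\lambda)$ with $i,j$ integers, $0<\lambda<1$, and $v_i\ne v_{i+1}$. Let $ab=v_iv_{i+1}$ and $u=w_j$, so that $g_u(\lambda)=r^2$. If $g_u'(\lambda)=0$, then the third equation works, as it has $B=2\norm{b-a}^2\ne0$.

Suppose that $g'_u(\lambda)\ne0$. All entries at height $i+\lambda$ have integer first coordinates. Slide them vertically by a common small amount, in the direction in which $g_u$ decreases. For a small enough slide they stay in their squares and pass the height of no other entry, so we still have a chain. Also, $\phi$ stays below $r$ at the entries that were not tight.

If every tight entry $(h,i+\lambda)$ had $g'_{w_h}(\lambda)=g'_u(\lambda)$, then $\phi$ would drop below $r$ at all of them, contrary to the choice of the chain. So some vertex $\tilde u=w_h$ has $g_{\tilde u}(\lambda)=r^2=g_u(\lambda)$ and $g'_{\tilde u}(\lambda)\ne g'_u(\lambda)$. Then the fourth equation works, as it has $B=g'_u(\lambda)-g'_{\tilde u}(\lambda)\ne0$.
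\end{proof}

Now fix $\tau$, and regard $r$ and the $dk$ coordinates of $\sigma$ as variables. For every pair $(ab,u)$ and every equation in~\eqref{eq:linear} whose $B$ is not the zero polynomial, form
\begin{equation}\label{eq:factor}
\norm{B(a-u)+A(b-a)}^2-B^2r^2 .
\end{equation}
This polynomial has degree at most 6. It is nonzero because its coefficient of $r^2$ is $-B^2$. Wherever $B\ne0$, it equals $B^2\bigl(g_u(A/B)-r^2\bigr)$. There are at most $2km$ pairs, and each has at most $\max\{k,m\}+2\le km$ equations. Let $F_\tau$ be the product of all the polynomials~\eqref{eq:factor}. Lemma~\ref{lem:critical} yields:

\begin{lemma}\label{lem:poly}
For every $\tau\in\X_m^d$, the polynomial $F_\tau$ is nonzero and has degree at most $D=12k^2m^2$. Moreover, $F_\tau(\sigma,r)=0$ whenever $\delta(\sigma,\tau)=r$.
\end{lemma}

\section{Application to the VC dimension.}\label{sec:vc}

Let $\omega=dk+1$, and suppose that a set $T$ of $\omega q$ curves is shattered, where $q$ is a positive integer. Split $T$ into $\omega$ groups of $q$ curves, and let $Q_j$ be the product of the $F_\tau$ over the $j$th group. Each $Q_j$ is a nonzero polynomial of degree at most $Dq$ in $(\sigma,r)\in\real^\omega$. Let $U$ be the set where $Q_1\cdots Q_\omega\ne0$.

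For each $\tau\in T$, the continuous function $\delta(\sigma,\tau)-r$ has no zero in $U$, by Lemma~\ref{lem:poly}. Therefore the subset
\[
T(\sigma,r)=\{\tau\in T:\delta(\sigma,\tau)\le r\}
\]
is constant on each connected component of $U$.

Every subset $S\subseteq T$ arises from a point of $U$. Indeed, $S=T(\sigma,r)$ for some $(\sigma,r)$, as $T$ is shattered. After a slight increase of $r$, we have $\delta(\sigma,\tau)<r$ for $\tau\in S$ and $\delta(\sigma,\tau)>r$ for $\tau\in T\setminus S$. These inequalities persist in an open neighborhood of $(\sigma,r)$. The neighborhood meets $U$, since a nonzero polynomial cannot vanish on a nonempty open set.

So $U$ has at least $2^{\omega q}$ components, and Lemma~\ref{lem:count} gives $2^{\omega q}\le(2Dq+3)^{2\omega}$. Taking roots removes $\omega$. Since $q\le3\cdot2^{q/4}$, we get
\[
2^{q/2}\le2Dq+3\le3Dq\le9D\cdot2^{q/4},
\]
and hence $q\le4\log_2(9D)=4\log_2(108k^2m^2)$. Finally, a shattered set of any size $n$ contains a shattered set of size $\omega\lfloor n/\omega\rfloor$. Thus
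\[
n<\omega\bigl(4\log_2(108k^2m^2)+1\bigr)\le8\omega\log_2(12km).
\]

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $k,m\ge2$. Under both $d_F$ and $\hat d_F$, the range space $(\X_m^d,\mathcal R_{k,m}^d)$ has VC dimension at most $8(dk+1)\log_2(12km)=O(dk\log(km))$.
\end{theorem}

\section{Conclusion.}

The $O(dk\log(km))$ bound follows from two properties of the (weak) Fr\'echet distance: it is continuous in the center curve, and its graph lies on a hypersurface whose degree is polynomial in $k$ and $m$ and independent of $d$. The exponent $2\omega$ in Lemma~\ref{lem:count}, compared with Warren's $\omega$, affects only the constant in the VC dimension. We have not addressed the algorithms and data structures of~\cite{CH}. They must also treat points $(\sigma,r)$ that lie on the hypersurfaces, which our counting argument can avoid.

\end{document}
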